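\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dff}[prop]{Definition}
\newenvironment{df}{\begin{dff}\rm}{\end{dff}}
\newtheorem{REM}[prop]{Remark}
\newenvironment{rem}{\begin{REM}\rm}{\end{REM}}
\newtheorem{EX}[prop]{Example}
\newenvironment{example}{\begin{EX}\rm}{\end{EX}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1}:}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\liek}{\mathfrak k}
\newcommand{\liet}{\mathfrak t}
\newcommand{\liea}{\mathfrak a}
\newcommand{\calb}{\mathcal B}
\newcommand{\cald}{\mathcal D}
\newcommand{\calo}{\mathcal O}
\newcommand{\caly}{\mathcal Y}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Equivariantly perfect refinements of the Morse stratification for nonabelian groups}
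\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Suppose that a connected complex reductive group $G$, with maximal compact subgroup $K$, acts linearly on a nonsingular complex projective variety $X$ with moment map $\mu:X\to\liek^*$. The Morse stratification $\{S_\beta:\beta\in\calb\}$ of $\|\mu\|^2$ is equivariantly perfect, and each stratum is built from the semistable points of an auxiliary linear action \cite{K1}. In \cite{K3} Kirwan gave two refinements in which stable points take the place of semistable points. The first (\cite{K3} Proposition 5.1) exists for every $G$ and has the stable set $X^s$ as its open stratum, but it need not be perfect. The second (\cite{K3} Proposition 6.1) is perfect, and semistability coincides with stability for all its auxiliary actions, but it requires $G$ to be abelian.

We prove that a refinement with both properties of the second exists for every $G$, in two forms. The first is on $X$ itself (Theorem \ref{borel}). For small generic $\eps$ in the Lie algebra of a maximal torus, and a suitable Riemannian metric, the Morse strata of $\|\mu-\eps\|^2$ are nonsingular subvarieties invariant under a Borel subgroup $B$. They form a $B$-equivariantly perfect refinement of $\{S_\beta\}$, and the equivariant cohomology of each is the cohomology of a projective orbifold tensored with a polynomial ring. For abelian $G$ this is Kirwan's second refinement. In the other form (Theorem \ref{blowup}) we assume, as in \cite{K3}, that $X^s\neq\emptyset$, and we keep invariance under all of $G$ by blowing $X$ up. The blow-up does not alter the set where the stabilisers are finite, and on that set the open stratum is $X^s$, as in Kirwan's first refinement. This extends the partial desingularisation of \cite{K2} from the open stratum to all the strata at once.

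The statement one would most like is that there is always a $G$-invariant perfect refinement of this kind on $X$ itself. We obtain one, with a weaker form of stability, when the stabilisers act on their slices through tori (Theorem \ref{slices}). In general we disprove the statement. For every nonabelian $G$ there is an $X$ with stable points such that the open stratum of every $G$-equivariantly perfect refinement contains a point with stabiliser $SL(2;\CC)$ or $SO(3;\CC)$ (Theorem \ref{obstruction}). Nor can $B$ be replaced by any larger parabolic subgroup (Proposition \ref{parabolic}).

Kirwan's first refinement has been developed by B\'erczi, Hoskins and Kirwan \cite{BHK}, extended to stacks with good moduli spaces by Ib\'a\~nez N\'u\~nez \cite{IN}, and related to the asymptotics of the gradient flow by Lam \cite{Lam}. As far as we know, the existence of perfect refinements for nonabelian groups had not been settled. Our constructions use several earlier ideas. The passage to $X\times G/B$ is the familiar shifting trick, whose effect on the open stratum was studied by Dolgachev and Hu \cite{DH}. The fact that a small change of linearisation refines the stratification is in \cite{DH} and in Teleman's paper \cite{Te}. The control of stabilisers by a normal crossing divisor is due to Reichstein and Youssin \cite{RY}. For abelian groups the stratification by stabilisers was used by Duflot \cite{Du} and by Vezzosi and Vistoli \cite{VV}.

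The paper is arranged as follows. \S1 collects the facts we need, and \S2 gives a condition under which a generic linearisation makes semistability and stability coincide for every stratum. This is applied to $X\times G/B$ in \S3 and to a blow-up of $X$ in \S4. \S5 treats abelian slices and \S6 contains the counterexamples. In \S7 we use the refinement of \S3 to remove the hypothesis $X^{ss}=X^s$ from the comparison in \cite{Ma} and \cite{K3} between the cohomology rings for $G$ and for a maximal torus.

\section{Background}

Cohomology has rational coefficients, and open subsets of varieties are Zariski open, unless we say otherwise. Let a connected linear algebraic group $H$ act on a nonsingular variety $X$. A \emph{stratification} is a finite partition of $X$ into invariant nonsingular locally closed subvarieties, ordered so that the union $U_i$ of the first $i$ strata is open for each $i$. It is \emph{equivariantly perfect} if its Thom--Gysin sequences break into short exact sequences, or equivalently if every restriction $H^*_H(X)\to H^*_H(U_i)$ is surjective. Strata may be disconnected, and formulas involving their codimensions are to be read component by component.

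\begin{lem}[\cite{AB} \S\S1, 13]\label{ab}
i) Let a connected reductive group $H$ act on a variety $Z$, and let $A$ be a central subtorus acting trivially. If $A$ has no zero weight on an equivariant vector bundle over $Z$, then the Euler class of the bundle is not a zero-divisor in $H^*_H(Z)$.

\noindent ii) If the equivariant Euler classes of the normal bundles to the strata are not zero-divisors, then the stratification is equivariantly perfect, and a class which vanishes on every stratum is zero.
\end{lem}

From now on $X$ is a connected nonsingular projective $G$-variety. Fix a maximal torus $T$ of $K$, with complexification $T^c$, Weyl group $W$ and positive chamber $\liet_+$. We identify $\liek^*$ with $\liek$ by a rational invariant inner product. A \emph{linearisation} is an ample class $L$ in $\Pic^G(X)_\QQ$, a group which we write additively. Embedding $X$ by a multiple of $L$ and rescaling gives a $K$-invariant K\"ahler metric and a moment map $\mu$.

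Let $A$ be a subtorus of $T^c$, let $\liea$ be the Lie algebra of $A\cap T$, and let $F$ be a component of the fixed set $X^A$. The projection of $\mu$ to $\liea$ has a constant value $w_{A,F}(L)$ on $F$. Up to a sign convention this is the weight of $A$ on $L|_F$, so it is defined for all $L\in\Pic^G(X)_\QQ$ and is linear in $L$. For $x\in X$ let $\Pi(x)$ be the convex hull of the points $w_{T^c,F}(L)$, where $F$ runs over the components of $X^T$ meeting the closure of $T^cx$. Let $b(x)$ be the point of $\Pi(x)$ nearest to $0$.

For rational $\beta\in\liet$ let $G_\beta$ be its stabiliser in $G$, let $P_\beta$ be the associated parabolic subgroup, and let $X^\beta$ be the fixed set of the torus generated by $\beta$. Let $Z_\beta$ be the part of $X^\beta$ where $\mu\cdot\beta=\|\beta\|^2$, and let $Z^{ss}_\beta$ be its semistable set for the action of $G_\beta$ with moment map $\mu-\beta$. The Morse strata are indexed by the finite set $\calb$ of $\beta\in\liet_+$ for which $Z_\beta^{ss}\neq\emptyset$. We shall use the following facts from \cite{K1,N} (for the retraction see \cite{Le}).

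\begin{prop}\label{morse}
i) $S_0=X^{ss}$, and $S_\beta\cong G\times_{P_\beta}Y^{ss}_\beta$, where $Y_\beta^{ss}$ is a bundle of affine spaces over its subvariety $Z^{ss}_\beta$. The projection $p_\beta:Y_\beta^{ss}\to Z_\beta^{ss}$ is equivariant with respect to $P_\beta\to G_\beta$.

\noindent ii) The downward gradient flow of $\|\mu\|^2$ retracts $S_\beta$ equivariantly onto $C_\beta=K(X^\beta\cap\mu^{-1}(\beta))$, and $H^*_G(S_\beta)\cong H^*_{G_\beta}(Z^{ss}_\beta)\cong H^*_K(C_\beta)$.

\noindent iii) Along $Z^{ss}_\beta$ the element $\beta$ has no zero weight on the normal bundle to $S_\beta$. Thus Lemma \ref{ab} applies to the Morse stratification.

\noindent iv) If $g\in G$ maximises $\|b(gx)\|$, then $x\in S_\beta$ with $\beta\in Wb(gx)$. The point $x$ is stable if and only if $0$ is interior to $\Pi(gx)$ for all $g\in G$. It lies in the semistable set $X^{ss,T}$ for $T^c$ if and only if $b(x)=0$.
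\end{prop}

\begin{df}\label{orb}
The stratum $S_\beta$ has \emph{orbifold type} if there is a central subtorus $A_\beta$ of $G_\beta$, acting trivially on $Z_\beta$, such that $G_\beta/A_\beta$ acts on $Z^{ss}_\beta$ with finite stabilisers.
\end{df}

In this case the linearisation given by $\mu-\beta$ descends to $G_\beta/A_\beta$ on each component of $Z_\beta$ meeting $Z_\beta^{ss}$, and every semistable point is stable for that group. Hence $M_\beta=Z^{ss}_\beta/G_\beta\cong C_\beta/K$ is a projective orbifold. Choose a connected reductive subgroup $G'$ for which $G'\times A_\beta\to G_\beta$ is an isogeny. Computing with $G'\times A_\beta$, we find that
\begin{equation}\label{split}
H^*_G(S_\beta)\cong H^*(M_\beta)\otimes H^*(BA_\beta).
\end{equation}

\section{Perturbing the linearisation}

Let $\pi:X'\to X$ be an equivariant morphism of nonsingular projective varieties, and let $\Lambda$ be a finite dimensional subspace of $\Pic^G(X')_\QQ$. We consider those $\eps\in\Lambda$ for which $L_\eps=\pi^*L+\eps$ is ample, and we mark objects defined by $(X',L_\eps)$ with a prime. Our first lemma is a uniform version of \cite{Te} (1.2).

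\begin{lem}\label{refine}
If $\eps$ is small enough then $\pi$ maps each stratum $S'_\gamma$ into a single stratum $S_\beta$, and
$$\pi^{-1}(X^s)\subseteq X'^{s}\subseteq X'^{ss}\subseteq\pi^{-1}(X^{ss}).$$
Moreover, if $\pi(S'_\gamma)\subseteq X^{ss}$ and $b'(y)=\gamma$ then $\pi(y)\in X^{ss,T}$.
\end{lem}

\begin{pf}
For a nonempty set $I$ of components of $X'^T$, let $\Pi_\eps(I)$ be the convex hull of the $w_{T^c,F}(L_\eps)$ with $F\in I$, and let $b_\eps(I)$ be its nearest point to $0$. These depend continuously on $\eps$, and there are finitely many $I$. So for small $\eps$ the following hold for all $I$ and $J$.
\begin{itemize}
\item[(a)] If $\|b_0(I)\|<\|b_0(J)\|$ then $\|b_\eps(I)\|<\|b_\eps(J)\|$.
\item[(b)] If $b_\eps(I)\in Wb_\eps(J)$ then $b_0(I)\in Wb_0(J)$.
\item[(c)] If $b_\eps(I)=0$ then $b_0(I)=0$, and if $0$ is interior to $\Pi_0(I)$ then it is interior to $\Pi_\eps(I)$.
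\end{itemize}
For $y\in X'$ let $I(y)$ be the set of components meeting $\overline{T^cy}$. Then $\Pi'(y)=\Pi_\eps(I(y))$. Also $\Pi(\pi y)=\Pi_0(I(y))$, because every fixed point in $\overline{T^c\pi y}$ lifts to a fixed point in $\overline{T^cy}$ by Borel's fixed point theorem. By (a), an element $g$ which maximises $\|b'(gy)\|$ also maximises $\|b(g\pi y)\|$. By (b) and Proposition \ref{morse}(iv), the stratum of $y$ therefore determines the stratum of $\pi y$. The inclusions follow from (c). Finally, if $\pi(S'_\gamma)\subseteq X^{ss}$ then $\gamma\in Wb_\eps(J)$ for some $J$ with $b_0(J)=0$, and (b) gives the last assertion.
\end{pf}

Borrowing a word from \cite{DH}, we call $\Lambda$ \emph{abundant} if, whenever a torus $A\subseteq G$ fixes a point $y\in X'$, the weights of $A$ at $y$ on the members of $\Lambda$ span the rational character group of $A$.

\begin{prop}\label{generic}
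If $\Lambda$ is abundant then there are finitely many affine hyperplanes in $\Lambda$ such that, if $\eps$ lies on none of them and $L_\eps$ is ample, every Morse stratum of $(X',L_\eps)$ has orbifold type.
\end{prop}

\begin{pf}
Fix an equivariant projective embedding of $X'$, with weights $\alpha_i$. Let $\Phi$ be the finite set of characters of $T^c$ consisting of the roots and the differences $\alpha_i-\alpha_j$. For rational $\gamma\in\liet$ let $A_\gamma$ be the identity component of the common kernel of those $\chi\in\Phi$ with $\chi(\gamma)=0$. Then $A_\gamma$ is central in $G_\gamma$ and acts trivially on $X'^\gamma$.

There are finitely many pairs $(A,F)$ in which $A$ is the identity component of the stabiliser in $T^c$ of a point of $X'$ and $F$ is a component of $X'^A$. By abundance the affine map $\eps\mapsto w_{A,F}(L_\eps)$ takes every rational value in $\liea$. So for each $\chi\in\Phi$ which is nontrivial on $A$ the equation
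$$\chi(w_{A,F}(L_\eps))=0$$
defines an affine hyperplane. Suppose that $\eps$ avoids all of these.

Let $z\in Z'^{ss}_\gamma$ have closed $G_\gamma$-orbit in $Z'^{ss}_\gamma$, so that its stabiliser $R$ in $G_\gamma$ is reductive. After moving $z$ in its orbit we may assume that $T^c$ contains a maximal torus $A$ of $R$. Then $A$ is the identity component of the stabiliser of $z$ in $T^c$, so $A_\gamma\subseteq A$ and $\gamma\in\liea$. Let $F$ be the component of $X'^A$ containing $z$. Since $z$ is semistable for the moment map $\mu'-\gamma$, the weight of $A$ at $z$ for that linearisation vanishes. Thus
$$w_{A,F}(L_\eps)=\gamma.$$
By the choice of $\eps$, each $\chi\in\Phi$ with $\chi(\gamma)=0$ is trivial on $A$, and so $A=A_\gamma$. The identity component of $R$ is therefore a reductive group with a central maximal torus, and hence equals $A_\gamma$.

Every orbit in $Z'^{ss}_\gamma$ has a closed orbit in its closure, and the dimension of the stabiliser is upper semicontinuous. So $G_\gamma/A_\gamma$ has finite stabilisers throughout $Z'^{ss}_\gamma$.
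\end{pf}

We call $\eps$ \emph{generic} if it avoids these hyperplanes.

\section{Refinements invariant under a Borel subgroup}

Let $\eps$ be a rational point in the interior of $\liet_+$, and let $O$ be the adjoint orbit of $o=-\eps$, with the K\"ahler structure for which the inclusion in $\liek$ is the moment map. Then $O\cong G/B$, where the Borel subgroup $B$ fixing $o$ does not depend on $\eps$. The variety
$$X'=X\times O\cong G\times_BX\cong K\times_TX$$
has moment map $\mu'(x,\xi)=\mu(x)+\xi$. This comes from a linearisation $L_\eps$ as in \S2, where $\Lambda=\Pic^G(G/B)_\QQ$ is identified with the set of rational points of $\liet$. A torus which fixes a point of $X'$ is conjugate to a subtorus of $B$, and the characters of such a subtorus extend to $B$. So $\Lambda$ is abundant.

Take $\eps$ small and generic. By Lemma \ref{refine} and Proposition \ref{generic}, each stratum $S'_\gamma$ has orbifold type and lies over a single Morse stratum of $X$. A point $(x,o)$ lies in $C'_\gamma$ exactly when $\beta=\mu(x)-\eps$ is conjugate to $\gamma$ and fixes both $x$ and $o$. An element of $\liek$ fixes $o$ exactly when it lies in $\liet$. Hence
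$$C'_\gamma=\bigsqcup_{\beta\in W\gamma}K\times_TC^\eps_\beta,\qquad\mbox{where}\quad C^\eps_\beta=X^\beta\cap\mu^{-1}(\beta+\eps).$$
Since $S'_\gamma$ retracts onto $C'_\gamma$, it splits correspondingly into unions of connected components. These are $G$-invariant, so they have the form $G\times_BS^\eps_\beta$ for $B$-invariant nonsingular locally closed subvarieties $S^\eps_\beta$ of $X$. For every $B$-invariant subvariety $S$ of $X$ we have $H^*_G(G\times_BS)=H^*_B(S)=H^*_T(S)$. So the $S^\eps_\beta$ form a $B$-equivariantly perfect stratification of $X$, and (\ref{split}) gives their cohomology.

It remains to recognise them as Morse strata for $f=\|\mu-\eps\|^2$. Identify $\liet^\perp$ with $T_oO$ by the infinitesimal action, give it the resulting inner product, and let $a_x:\liet^\perp\to T_xX$ be the infinitesimal action on $X$. If $g$ is the K\"ahler metric on $X$, define a $T$-invariant metric (a deformation of the kind introduced by Cheeger) by
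$$g_\eps(u,u')=g\big((1+a_xa_x^*)^{-1}u,u'\big).$$
If $v$ is the gradient of $f$ for $g$, then its gradient for $g_\eps$ is $(1+a_xa_x^*)v$. The gradient of $\|\mu'\|^2$ at $(x,o)$ has first component $v$ and is orthogonal to every $(a_x\xi,\xi)$, so it equals $(v,-a_x^*v)$. Let $x(t)$ be a path of steepest descent of $f$ for $g_\eps$, and let $k(t)\in K$ solve $k^{-1}\dot k=a_x^*v$ along this path, with $k(0)=1$. The velocity of $k(t)(x(t),o)$ is then the translate by $k(t)$ of
$$(a_xa_x^*v,a_x^*v)-((1+a_xa_x^*)v,0)=-(v,-a_x^*v).$$
So this is a path of steepest descent of $\|\mu'\|^2$, and $x(0)$ lies in $S^\eps_\beta$ if and only if the limit points of $x(t)$ lie in $C^\eps_\beta$. We have proved the following.

\begin{thm}\label{borel}
Let $G$ be any connected reductive group, and let $\eps$ be a small generic rational point in the interior of $\liet_+$. The Morse strata $S^\eps_\beta$ of $\|\mu-\eps\|^2$ for the metric $g_\eps$ have the following properties.

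\noindent i) Each is a $B$-invariant nonsingular locally closed subvariety of $X$ contained in one Morse stratum of $\|\mu\|^2$, and $X^s\subseteq S_0^\eps\subseteq X^{ss}$.

\noindent ii) They form a stratification which is equivariantly perfect for $B$, or equivalently for $T$.

\noindent iii) $G\times_BS^\eps_\beta$ is a union of components of a Morse stratum of orbifold type in $X\times G/B$. In particular $M^\eps_\beta=(X^\beta\cap\mu^{-1}(\beta+\eps))/T$ is a projective orbifold, and for a subtorus $A_\beta$ of $T^c$ we have
$$H^*_B(S^\eps_\beta)\cong H^*(M^\eps_\beta)\otimes H^*(BA_\beta).$$
\end{thm}

\begin{rem}
If $G$ is abelian then $B=G$ and $g_\eps=g$, and we recover the refinement of \cite{K3} Proposition 6.1. In general, writing $P_t$ for Poincar\'e series and $\lambda(\beta)$ for the real codimension of $S^\eps_\beta$, we obtain
\begin{equation}\label{poincare}
P_t(G/B)\,P^G_t(X^{ss})=\sum_{S^\eps_\beta\subseteq X^{ss}}\frac{t^{\lambda(\beta)}P_t(M^\eps_\beta)}{(1-t^2)^{\dim A_\beta}}.
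\end{equation}
\end{rem}

\begin{example}\label{binary}
Let $SL(2;\CC)$ act on the space $X=\PP_{2m}$ of binary forms of degree $2m\geq4$, and let $B$ fix $\infty\in\PP_1$. The linearisation on $X$ is unique up to scale, so it cannot be perturbed. Theorem \ref{borel} divides $X^{ss}$ into the forms with a root of multiplicity exactly $m$ at $\infty$ and the remaining forms, and (\ref{poincare}) reads
$$(1+t^2)P^G_t(X^{ss})=P_t(M_0^\eps)+t^{2m}(1-t^2)^{-1}.$$
\end{example}

\section{Refinements after blowing up}

Assume now that $X^s\neq\emptyset$, and let $X^f$ be the open set of points with finite stabiliser. The partial desingularisation of \cite{K2} (summarised in \cite{K3} \S2) is a sequence of blow-ups $\tilde X\to X$ along nonsingular invariant subvarieties lying over $X\setminus X^f$. At each step the linearisation is an arbitrarily small perturbation of the pullback of the previous one. The result satisfies $\tilde X^{ss}=\tilde X^s$, and the part of $\tilde X^{ss}$ over $X^f$ is $X^s$. By Lemma \ref{refine} we may assume that each Morse stratum of $\tilde X$ lies over one Morse stratum of $X$. The unstable strata of $\tilde X$ need not have orbifold type, so we continue to blow up.

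By equivariant principalisation (\cite{Ko} Chapter 3) there is a sequence of blow-ups $\hat X\to\tilde X$, along nonsingular invariant subvarieties lying over $\tilde X\setminus\tilde X^f$, such that the preimage of $\tilde X\setminus\tilde X^f$ is a simple normal crossing divisor $E$. Its components $E_1,\ldots,E_r$ are invariant because $G$ is connected. Let $\Lambda$ be the span of the bundles $\calo(E_i)$ with their natural $G$-actions. The next argument follows \cite{RY}.

\begin{lem}\label{abundant}
The space $\Lambda$ is abundant.
\end{lem}

\begin{pf}
Otherwise some nontrivial one-parameter subgroup $\lambda$ fixes a point $y\in\hat X$ and acts trivially on the fibre at $y$ of every $\calo(E_i)$. Let $F$ be the component of $\hat X^\lambda$ through $y$. It is nonsingular, with $T_yF=(T_y\hat X)^\lambda$. If $y\in E_i$ then $\lambda$ acts trivially on the normal line to $E_i$ at $y$, so $T_yF$ is not contained in $T_yE_i$. Thus the irreducible variety $F$ lies in no $E_i$, and so it contains a point outside $E$. But the points outside $E$ have finite stabilisers.
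\end{pf}

The space $\Lambda$ contains a class which is ample relative to $\hat X\to\tilde X$. So the set of $\eps$ which give an ample class on $\hat X$ is open and has $0$ in its closure, and we can choose such an $\eps$ small and generic. Lemma \ref{refine} and Proposition \ref{generic} now apply. In particular $\hat X^{ss}$ is the preimage of $\tilde X^{ss}=\tilde X^s$, over which nothing has been blown up. This gives the following result.

\begin{thm}\label{blowup}
Let $G$ be any connected reductive group and suppose that $X^s\neq\emptyset$. There are a sequence of blow-ups $\pi:\hat X\to X$ along nonsingular $G$-invariant subvarieties and a linearisation on $\hat X$ whose Morse stratification has the following properties.

\noindent i) It is $G$-equivariantly perfect and refines $\{\pi^{-1}(S_\beta):\beta\in\calb\}$.

\noindent ii) Every stratum has orbifold type.

\noindent iii) $\pi$ is an isomorphism over $X^f$, and the stratification induced on $X^f$ has open stratum $X^s$.

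\noindent iv) The quotient of the open stratum is the partial desingularisation $\tilde X/\!/G$.
\end{thm}

\begin{example}
Let $SL(3;\CC)$ act on $X=(\PP_2)^n$, where $n\geq4$ is prime to $3$. Then $X^{ss}=X^s$, so $\tilde X=X$. For even $k>2n/3$, consider the stratum where exactly $k$ of the points lie on a line and at most $k/2$ of these coincide (\cite{K3} Example 5.5). It does not have orbifold type, because exactly $k/2$ of them may coincide. So Theorem \ref{blowup} has content even when all semistable points are stable.
\end{example}

\section{Refinements when the slices are abelian}

Let $z\in Z^{ss}_\beta$ have closed $G_\beta$-orbit in $Z_\beta^{ss}$, and let $R$ be its stabiliser in $G_\beta$. Then $R$ acts on the slice $N=T_zZ_\beta/T_z(G_\beta z)$. We say that the action on $X$ has \emph{abelian slices} if, for all $\beta\in\calb$ and all such $z$, the identity component $R^0$ acts on $N$ through a torus. For $d\geq0$ let $Z_{\beta,d}$ be the set of points of $Z^{ss}_\beta$ whose stabiliser in $G_\beta$ has dimension $d$, and put
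$$S_{\beta,d}=G\times_{P_\beta}p_\beta^{-1}(Z_{\beta,d})\subseteq S_\beta.$$

\begin{thm}\label{slices}
If the action has abelian slices then the $S_{\beta,d}$ form a $G$-equivariantly perfect stratification of $X$ refining the Morse stratification, and $G_\beta$ acts on $Z_{\beta,d}$ with reductive stabilisers of constant dimension. If $X^s\neq\emptyset$ then the open stratum is $X^{ss}\cap X^f$.
\end{thm}

\begin{pf}
Order the pieces of each $S_\beta$ by increasing $d$, so that the initial unions are open. By Luna's slice theorem \cite{Lu}, each point of $Z^{ss}_\beta$ is related to a point $[1,v]$ of one of the varieties $G_\beta\times_RN$ by equivariant \'etale maps preserving stabilisers. Let $H$ be the identity component of the stabiliser of $v$. It contains $[R^0,R^0]$, so it is reductive, and $N^H=N^A$ where $A$ is the identity component of its centre.

The group $H$ depends only on which weight components of $v$ are nonzero. So for $v'$ close to $v$ the corresponding group lies in $H$, and it has the same dimension exactly when $v'\in N^H$. Hence $Z_{\beta,d}$ is nonsingular, $H$ is locally constant along it up to conjugacy, and $A$ has no zero weight on its normal space $N/N^A$ in $Z_\beta$. As $A$ contains the torus generated by $\beta$, Proposition \ref{morse}(iii) shows that $A$ has no zero weight on the normal space to $S_{\beta,d}$ in $X$ either.

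Let $Z$ be the component of $Z_{\beta,d}$ through our point and let $J$ be the normaliser of $H$ in $G_\beta$. The map $G_\beta\times_JZ^H\to Z$ is bijective, and the local description shows that it is a submersion. So it is an isomorphism. The equivariant cohomology of the corresponding component of $S_{\beta,d}$ is therefore
$$H^*_{G_\beta}(Z)\cong H^*_J(Z^H)\subseteq H^*_{J^0}(Z^H).$$
The torus $A$ is central in the reductive group $J^0$ and acts trivially on $Z^H$, so Lemma \ref{ab} shows that the stratification is perfect. The last assertion is immediate from the definition.
\end{pf}

\begin{rem}
This refinement involves no perturbation, but the quotients $Z_{\beta,d}/G_\beta$ need not be separated. In Example \ref{binary} it divides $X^{ss}$ into the orbit of $x^my^m$ and its complement.
\end{rem}

\section{Obstructions to invariant refinements}

When $X^s\neq\emptyset$, the group acts with finite stabilisers on the open stratum in each of the three theorems above. We now show that this cannot always be achieved by a $G$-invariant perfect stratification of $X$ itself.

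\begin{example}
Let $X$ be the quadric $uv=\det A$ in $\PP(\CC^2\oplus{\rm Mat}_{2\times2})$, with $G=SL(2;\CC)$ multiplying $A$ on the left. The stabiliser is finite only where $uv\neq0$. On any nonempty invariant open subset $U$ of this locus, $u/v$ is a nonconstant invariant unit, and so $H^1_G(U)\neq0=H^1_G(X)$. On the other hand, removing the two $G$-fixed points from $X^{ss}$ gives a perfect refinement, by Lemma \ref{ab}(ii), and its open stratum has unipotent stabilisers.
\end{example}

One might hope that it would be enough to allow unipotent or solvable stabilisers, or singular strata. The next theorem excludes all of these possibilities. Recall that every nonabelian $G$ has a subgroup isomorphic to $SL(2;\CC)$ or $SO(3;\CC)$.

\begin{thm}\label{obstruction}
Let $R$ be an algebraic subgroup of $G$ isomorphic to $SL(2;\CC)$ or $SO(3;\CC)$. There is a nonsingular projective variety $X$ with a linear action of $G$, such that $X^s\neq\emptyset$ and the following holds. Every nonempty $G$-invariant open subset of $X^{ss}$ onto whose equivariant cohomology $H^*_G(X)$ surjects contains a point with stabiliser $R$.
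\end{thm}

We need two general lemmas and a construction.

\begin{lem}\label{local}
Let a connected linear algebraic group $H$ act on a variety $Y$, and let $U$ be an invariant open subset such that $H^*_H(Y)\to H^*_H(U)$ is surjective. If $F$ is a component of the fixed set of a maximal torus $A$ of $H$, then $H^*(F)\to H^*(F\cap U)$ is surjective.
\end{lem}

\begin{pf}
For every $H$-variety $S$ we have $H^*_A(S)=H^*(BA)\otimes_{H^*(BH)}H^*_H(S)$, so $H^*_A(Y)\to H^*_A(U)$ is surjective. By the localisation theorem, tensoring with the field of fractions $k$ of $H^*(BA)$ turns this map into $H^*(Y^A)\otimes k\to H^*(U^A)\otimes k$.
\end{pf}

\begin{lem}\label{realise}
Let $Y$ be a connected nonsingular $G$-variety and let $\phi:Y\to\Sigma$ be an invariant affine morphism to a projective variety, with $(\phi_*\calo_Y)^G=\calo_\Sigma$. Then $Y=X^{ss}$ for a linear action of $G$ on some nonsingular projective variety $X$.
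\end{lem}

\begin{pf}
Embed $Y$ as a closed invariant subvariety of a $G$-vector bundle over $\Sigma$. Take its closure in the projective completion of the bundle, and resolve the singularities by equivariant blow-ups away from $Y$. This gives $\phi:X\to\Sigma$. A large multiple of the pullback of the divisor at infinity, minus a suitable exceptional divisor, is a $\phi$-ample invariant effective divisor $D$ with support $X\setminus Y$. Let $\sigma$ be its canonical section, and choose $n$ so that $L=\calo(D)\otimes\phi^*\calo(n)$ is ample. Restricting to $Y$ shows that the invariant sections of $L^{\otimes k}$ are exactly the products $\sigma^k\phi^*h$ with $h\in H^0(\Sigma,\calo(nk))$. As $k>0$ varies, their common zero set is $X\setminus Y$.
\end{pf}

Let $\Sigma\subset\PP_4$ be a very general hypersurface of degree $10$. By a theorem of Ein \cite{Ein} (see also \cite{Vo}), \emph{every irreducible curve or surface in $\Sigma$ has a desingularisation carrying a nonzero holomorphic form of top degree}. Let $R$ act on $\CC^3$ through $SO(3;\CC)$. Choose general quadratic forms $q_1,q_2,q_3$ on $\CC^5$, and let $Y$ be the set of points $[z:\xi:\eta]\in\PP(\CC^5\oplus\CC^3\oplus\CC^3)$ with $z\neq0$, $[z]\in\Sigma$ and
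$$\xi\cdot\xi=q_1(z),\qquad\xi\cdot\eta=q_2(z),\qquad\eta\cdot\eta=q_3(z).$$
By Bertini's theorem $Y$ is nonsingular, and the quadrics $q_i=0$ meet transversely on $\Sigma$ in a set $V$ of $80$ points. The projection $\phi:Y\to\Sigma$ is affine. The $SO(3;\CC)$-invariants of two vectors are the polynomials in their three scalar products, so $(\phi_*\calo_Y)^R=\calo_\Sigma$. In particular $Y$ is connected.

The fixed points of $R$ in $Y$ are the points $[z:0:0]$ with $[z]\in V$, and we also write $V$ for this set. A maximal torus of $R$ fixes a unit vector $\nu$, and its fixed set in $Y$, where $\xi=x\nu$ and $\eta=y\nu$, is
$$F=\{[z:x:y]\in\PP_6:[z]\in\Sigma,\ x^2=q_1(z),\ xy=q_2(z),\ y^2=q_3(z)\}.$$
This is a nonsingular complete intersection surface, so it is connected and $H^1(F)=0$. It maps onto the surface $\Delta=\{q_1q_3=q_2^2\}$ in $\Sigma$, and the fibres are the orbits of $(x,y)\mapsto(-x,-y)$. So every irreducible curve in $F$ has positive geometric genus. Let $Y_0$ be the open subset of $Y$ where $\xi$ and $\eta$ are linearly independent.

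\begin{lem}\label{structure}
i) $Y\setminus Y_0$ is contained in the closure of $RF$.

\noindent ii) $\phi$ is a submersion on $Y_0$.

\noindent iii) $\phi^{-1}(\Sigma\setminus\Delta)$ lies in $Y_0$ and is a principal $SO(3;\CC)$-bundle over $\Sigma\setminus\Delta$. Its complement in $Y_0$ is a principal $SO(3;\CC)$-bundle over $F\setminus V$, compatibly with the maps to $\Delta$.
\end{lem}

\begin{pf}
A dependent pair has the form $(xv,yv)$. It lies in $RF$ if it is zero or if $v\cdot v\neq0$, and otherwise it lies over $V$. Near a point of $V$ the $q_i$ give analytic coordinates on $\Sigma$, so there $(\xi,\eta)$ are analytic coordinates on $Y$, and we can perturb $v$ to make $v\cdot v\neq0$. This proves (i). For (ii), note that $\phi$ is locally a base change of the map $(\xi,\eta)\mapsto(\xi\cdot\xi,\xi\cdot\eta,\eta\cdot\eta)$, which is a submersion at independent pairs.

The first part of (iii) holds because $SO(3;\CC)$ acts simply transitively on the pairs with a given invertible Gram matrix. An independent pair over $\Delta$ spans a degenerate plane, and these planes form a single orbit. One of them is spanned by $\nu$ and an isotropic vector $\zeta$ orthogonal to $\nu$, and its stabiliser is a Borel subgroup $B_0$ of $SO(3;\CC)$. The points of $Y_0$ for which $\xi$ and $\eta$ span this plane are
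$$[z:x\nu+s\zeta:y\nu+t\zeta]\quad\mbox{with }[z:x:y]\in F\setminus V\mbox{ and }xt\neq ys.$$
The maximal torus of $B_0$ fixing $\nu$ rescales $(s,t)$, and the unipotent radical adds multiples of $(x,y)$ to $(s,t)$. So these points form a principal $B_0$-bundle over $F\setminus V$, and (iii) follows.
\end{pf}

\begin{pf}[Proof of Theorem \ref{obstruction}]
By Lemma \ref{realise} there is an $X$ with $X^{ss}=G\times_RY$. The points over $\Sigma\setminus\Delta$ are stable. A nonempty invariant open subset of $X^{ss}$ has the form $G\times_RU$, and its equivariant cohomology is $H^*_R(U)$. Suppose that $H^*_G(X)$ surjects onto this and that $U\cap V=\emptyset$. We shall derive a contradiction.

We use the mixed Hodge structures of \cite{De}. The group $H^j_G(X)$ is pure of weight $j$, since it embeds in $H^j_T(X)$, which is the $j$th cohomology group of a nonsingular projective variety. Hence $H^j_R(U)$ is pure of weight $j$ for all $j$. Also $H^*_R(Y)\to H^*_R(U)$ is surjective.

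\emph{Step 1: $U\subseteq Y_0$.} By Lemma \ref{local} and duality, $H_*(F\setminus U)\to H_*(F)$ is injective. So $F\setminus U$ is connected and has no first homology. It contains the $80$ points of $V$, so if it were not all of $F$ it would be a projective curve. Its components would have positive geometric genus, contradicting the vanishing of its first homology. Thus the invariant open set $U$ misses $F$, and hence it misses the closure of $RF$. Now apply Lemma \ref{structure}(i).

By Lemma \ref{structure}(iii), $U$ is therefore the union of principal bundles over open subsets $O_1$ of $\Sigma\setminus\Delta$ and $O_2$ of $F\setminus V$. Here $O_1\neq\emptyset$, since $Y$ is irreducible. Put
$$\Gamma_1=(\Sigma\setminus\Delta)\setminus O_1,\qquad\Gamma_2=(F\setminus V)\setminus O_2.$$

\emph{Step 2: $\Gamma_1$ and $\Gamma_2$ have dimension at most one.} Suppose not. Then $\phi(U)$ misses an irreducible surface $D\subset\Sigma$. Indeed, if $\dim\Gamma_2=2$ then $O_2=\emptyset$ and we can take $D=\Delta$. If $\dim\Gamma_1=2$ we can take the closure of a two-dimensional component, because $\phi(U)$ is open by Lemma \ref{structure}(ii).

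Let $\omega$ be a nonzero holomorphic $2$-form on a desingularisation $\tilde D$ of $D$. Its Gysin image in $H^4(\Sigma;\CC)$ has type $(3,1)$, so it vanishes by the Lefschetz theorems. Its Gysin image in $H^4(\Sigma,\Sigma\setminus D;\CC)$ is therefore the coboundary of some $\theta\in H^3(\Sigma\setminus D;\CC)$. The restriction from $H^3(\Sigma\setminus D)$ to $H^3(O_1)$ factors through $H^3_R(U)$, which is pure. So $\theta|_{O_1}$ lies in $W_3H^3(O_1;\CC)$, which is the image of $H^3(\Sigma;\CC)$ (\cite{De} II, 3.2.17). Hence the image of $\omega$ in $H^4(\Sigma,O_1;\CC)$ is zero.

Let $D^\circ$ be the set of nonsingular points of $D$ lying on no other component of $\Sigma\setminus O_1$. Restricting to $H^4(O_1\cup D^\circ,O_1;\CC)\cong H^2(D^\circ;\CC)$, we find that the class of $\omega$ vanishes on $D^\circ$. This is impossible, because the kernel of $H^2(\tilde D)\to H^2(D^\circ)$ is spanned by classes of curves, which have type $(1,1)$.

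\emph{Step 3: counting Hodge numbers.} For a variety $O$ let
$$e(O)=\sum_{j,p,q}(-1)^jh^{p,q}(H^j_c(O))\,s^pt^q$$
be the Hodge--Deligne polynomial, which is additive over partitions into locally closed subsets. Put
$$e_R(U)=\sum_{j,p,q}(-1)^jh^{p,q}(H^j_R(U))\,s^{3-p}t^{3-q}.$$
The Thom--Gysin sequence for the two pieces of $U$, together with Poincar\'e duality on $O_1$ and $O_2$, shows that this sum is finite and that
$$e_R(U)=e(O_1)+e(O_2)=e(\Sigma)-e(\Delta)+e(F)-80-e(\Gamma_1)-e(\Gamma_2).$$
By purity, the constant term of $e_R(U)$ is at least $0$ and the coefficient of $s^1t^0$ is at most $0$.

The varieties $\Sigma$, $F$ and $\Delta$ are connected and have pure cohomology with $H^1=0$; for $\Delta$ this holds because $H^*(\Delta)$ is the invariant part of $H^*(F)$. So each of their polynomials has constant term $1$ and no term in $s^1t^0$. The coefficient of $s^1t^0$ in $e_R(U)$ is therefore the sum of the geometric genera of the one-dimensional components of $\Gamma_1$ and $\Gamma_2$. Each such genus is positive, so $\Gamma_1$ and $\Gamma_2$ must be finite. The constant term of $e_R(U)$ is then $1-80-|\Gamma_1|-|\Gamma_2|<0$, which is a contradiction.
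\end{pf}

Finally we consider the groups between $B$ and $G$. Say that a connected $G$-variety has \emph{stable type} if it has the form $G\times_{P_\beta}\caly$, where $\caly$ is a bundle of affine spaces over $\caly^\beta$ as in Proposition \ref{morse}(i), and $G_\beta$ acts on $\caly^\beta$ with reductive stabilisers of constant dimension. This is weaker than orbifold type, and it includes the components of the strata in Theorem \ref{slices}.

\begin{prop}\label{parabolic}
Let $P\supseteq B$ be a parabolic subgroup of $G$. The following are equivalent.

\noindent i) Every nonsingular projective $G$-variety has a $P$-equivariantly perfect stratification such that $G\times_PS$ has stable type for each component $S$ of each stratum.

\noindent ii) $P=B$.
\end{prop}

\begin{pf}
Theorem \ref{borel} shows that (ii) implies (i). For the converse, consider a point $[g,y]$ of a variety of stable type whose stabiliser contains a maximal torus of $G$. After moving $y$ by $P_\beta$ we may assume that $T^c$ fixes $y$. Then $y\in\caly^\beta$, and its stabiliser in $P_\beta$ is the semidirect product of a unipotent group and its stabiliser in $G_\beta$. So the stabilisers of all such points have reductive quotients of the same dimension.

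If $P\neq B$ then $P$ contains a parabolic subgroup $P_1\supset B$ which surjects onto $SO(3;\CC)$. Let $Q$ be the quadric $uv=\xi\cdot\xi$ in $\PP(\CC^2\oplus\CC^3)$ and let $X=G\times_{P_1}Q$. The conic in $Q$ on which $\xi$ is fixed by $T$ is a component $F$ of $X^T$. Each point of $F$ has the same stabiliser in $P$ as in $P_1$. Its reductive quotient has dimension $\dim T+2$ at the two points where $\xi=0$, and $\dim T$ at the others.

Given a $P$-equivariantly perfect stratification, let $U_i$ be the first initial union of strata which meets $F$. Then $F\cap U_i$ lies in one component $S$ of one stratum. By Lemma \ref{local} it omits at most one point of $F\cong\PP_1$. So $S$ contains points of both kinds, and $G\times_PS$ does not have stable type.
\end{pf}

\begin{rem}
We have not characterised the individual varieties $X$ which admit a $G$-invariant perfect refinement of stable type. Nor do we know whether Theorem \ref{obstruction} holds for every connected semisimple subgroup $R$.
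\end{rem}

\section{Comparison with a maximal torus}

Let $\rho:H^*_G(X)\to H^*_G(X^{ss})$ and $\rho_T:H^*_T(X)\to H^*_T(X^{ss,T})$ be the restriction maps, and let $\cald\in H^*(BT)$ be the product of the positive roots. In the next theorem the equivalence of (i) and (ii) is already in \cite{K3}. Their equivalence with (iii) goes back to Martin \cite{Ma}, and is proved in \cite{K3} (Lemma 7.10 and Remark 7.12) when $X^{ss}=X^s$ or when the same holds for $T^c$. The refinement of \S3 reduces the general case to that one.

\begin{thm}\label{martin}
For any linear action of $G$ on $X$ and any $\eta\in H^*_G(X)$, the following are equivalent:
$$\mbox{(i) }\rho(\eta)=0;\qquad\mbox{(ii) }\rho_T(\cald\eta)=0;\qquad\mbox{(iii) }\rho_T(\cald^2\eta)=0.$$
Hence $H^*_G(X^{ss})\cong H^*_T(X^{ss,T})^W/{\rm ann}(\cald^2)$.
\end{thm}

\begin{pf}
The set $X^{ss,T}$ retracts onto $N=\mu^{-1}(\liet^\perp)$. The Euler class of $\liet^\perp$ is $\pm\cald$, so $\cald$ vanishes on $N\setminus\mu^{-1}(0)$. If (i) holds then $\eta$ vanishes on $N\cap X^{ss}$. These two sets form an open cover of $N$ in the classical topology, so (ii) holds. Clearly (ii) implies (iii).

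Assume (iii), and let $\pi:X'=X\times G/B\to X$ be as in \S3. Consider a stratum $S'_\gamma$ lying over $X^{ss}$ and a component $Z$ of $Z'_\gamma$ which meets $Z'^{ss}_\gamma$. Let $Z^{ss}$ and $Z^{ss,T}$ be its semistable sets for $G_\gamma$ and $T^c$, with moment map $\mu'-\gamma$. Every $y\in Z^{ss,T}$ has $b'(y)=\gamma$, so $\pi(Z^{ss,T})\subseteq X^{ss,T}$ by Lemma \ref{refine}. Thus $\cald^2\pi^*\eta$ vanishes in $H^*_T(Z^{ss,T})$. We have $\cald^2=\pm\cald_\gamma^2e_\gamma$, where $\cald_\gamma$ is the product of the positive roots of $G_\gamma$ and $e_\gamma\in H^*(BG_\gamma)$ is the Euler class of $\mathfrak g/\mathfrak g_\gamma$.

Choose an isogeny $G'\times A_\gamma\to G_\gamma$ as in \S1. Since $A_\gamma$ acts trivially on $Z$ and on its linearisation, $Z^{ss}$ and $Z^{ss,T}$ are also the semistable sets for $G'$ and its maximal torus. The equivariant cohomology rings for $G_\gamma$ and $T$ are obtained from the rings for these smaller groups by tensoring with $H^*(BA_\gamma)$. Because $S'_\gamma$ has orbifold type, every point of $Z^{ss}$ is stable for $G'$. So the known case of the implication from (iii) to (i) applies, and it shows that $e_\gamma\pi^*\eta$ vanishes in $H^*_{G_\gamma}(Z^{ss})$. By Lemma \ref{ab}(i) we may cancel $e_\gamma$.

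Thus $\pi^*\eta$ vanishes on every stratum in $X^{ss}\times G/B$, and by Lemma \ref{ab}(ii) it vanishes on $X^{ss}\times G/B$. As $H^*_G(X^{ss})$ injects into $H^*_G(X^{ss}\times G/B)$, (i) follows. The final statement holds because $\rho$ and $\rho_T$ are surjective and $H^*_G(X)=H^*_T(X)^W$.
\end{pf}

\end{document}
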